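\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\AA{\mathcal{A}}
\def\BB{\mathcal{B}}
\def\TT{\mathsf{T}}
\def\lto{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\At}{At}

\begin{document}

\title{$A_\infty$-models of matrix factorisations by gauge fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Murfet's theorem on finite $A_\infty$-models of matrix factorisations over a commutative $\mathbb{Q}$-algebra. One Laplacian and one gauge transformation take the place of the perturbation lemma and the homotopy transfer theorem.
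\end{abstract}

\tableofcontents

\section{Introduction}

This paper belongs to the constructive theory of Landau--Ginzburg models developed in \cite{DM,cut,Mur}. The matrix factorisations of a potential $W \in R = k[x_1,\ldots,x_n]$ form a DG-category $\AA$ whose mapping complexes have infinite rank over $k$. Murfet showed how to replace it by an explicit $A_\infty$-category of finite rank carrying an idempotent. His main result \cite[Theorem 3.11]{Mur} says that certain sums over binary trees, built from Atiyah classes and null-homotopies, make the modules
\[
\BB(X,Y) = R/I \otimes_R \Hom_R(X,Y)
\]
into a strictly unital $A_\infty$-category, and that there are $A_\infty$-functors
\[
\xymatrix@C+3pc{ \AA_\theta \ar@<1ex>[r]^F & \BB \ar@<1ex>[l]^G }
\]
with $G \circ F \simeq 1$. Here $I$ is, for instance, the Jacobian ideal, and $\AA_\theta$ is the $I$-adic completion of $\AA$ with $n$ odd variables adjoined. We reprove this theorem, with the same formulas, assuming only the universal properties of the tensor coalgebra.

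The proof in \cite[Appendix B]{Mur} contracts a Koszul complex by means of a connection $\nabla$, applies the perturbation lemma, and conjugates by an operator $e^\delta$. It then appeals to the homotopy transfer theorem, using \cite{Laz} for the operations and units and \cite{Mar} for the functors and the homotopy. Finally it rewrites the perturbation series in terms of Atiyah classes. We keep $\nabla$ and $e^\delta$, and replace the rest by two observations.

The first is that the Atiyah class $\At$ is the lower-order term of a Laplacian. If $D$ is the total differential, Koszul part included, then
\[
[D,\nabla] = N + \At,
\]
where $N$ is the Euler operator. The series in Murfet's theorem is the Green operator of this Laplacian. The usual identities of Hodge theory therefore give the contraction at once, already written in terms of Atiyah classes.

The second is that the transfer is easiest when one constructs the \emph{homotopy first}. A functor into a DG-category is a Maurer--Cartan element of a convolution algebra, and a homotopy is a gauge transformation. We move the identity functor into the gauge $h\psi = 0$, where $h$ is the contracting homotopy. In this gauge $\psi$ satisfies the recursion that generates the trees, so it factors as $G \circ F$. Since $F$ is surjective on bar constructions, the $A_\infty$-relations for $\BB$ and the functor equation for $G$ then follow by cancelling $F$. They need no induction and no cancellation among trees.

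One hypothesis has to be made explicit. The construction depends on a section $\sigma: R/I \lto R$, and the proof of strict unitality in \cite{Mur} uses $\nabla(1) = 0$, which is equivalent to $\sigma(1) = 1$. This can always be arranged, and without it strict unitality can fail. We prove all the other assertions for every $\sigma$.

\vspace{0.3cm}

\textbf{Outline of the paper.} Section \ref{section:background} fixes conventions, Section \ref{section:model} states the theorem, and Section \ref{section:proofs} proves it. The proof does not use the appendices. Appendix \ref{section:unit} shows that the condition on $\sigma$ cannot be dropped, and Appendix \ref{section:completion} compares $\AA$ with its completion. We do not revisit the Clifford operators or the Feynman rules of \cite{Mur}.

\vspace{0.3cm}

\textbf{Related work.} The expansion in Lemma \ref{lemma:expansion} is due to Lipman \cite{Lip}. The connection and the Green operator of the Koszul differential alone come from Dyckerhoff--Murfet \cite{DM}, and the conjugation by $e^\delta$ from \cite{cut}. The recursion for $G$ and its expansion in trees go back to Gugenheim--Stasheff \cite{GS}, Merkulov \cite{Mer} and Kontsevich--Soibelman \cite{KS}.

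The reverse functor and the homotopy are usually obtained in one of two ways. One perturbs a contraction of the whole tensor coalgebra and proves that the result respects the coproduct \cite{GLS,HK,CL}, or one verifies Markl's formulas \cite{Mar} by inductions, which Kop\v{r}iva has written out \cite{Kop}. These methods apply to arbitrary $A_\infty$-algebras, and Markl's needs no side conditions. Our argument is shorter because it exploits a DG source and the side conditions, both of which are available here. Petersen \cite{Pet} proves the existence of transferred structures under weaker hypotheses, following Kadeishvili's original strategy.

The gauge condition and its fixed point equation are Kuranishi's \cite{Kur}; see Goldman--Millson \cite{GM} and Getzler \cite{Get} for algebraic versions. Changing a twisting cochain by successive gauge transformations is also classical \cite{Kad}. Gauge equivalence has been linked to homotopy transfer in \cite{DHR,DSV,CL}; in particular Dolgushev--Hoffnung--Rogers deduce transfer from a Goldman--Millson theorem. What we add is the use of the full Laplacian, and the derivation of all the transfer data from the gauge-fixed identity functor. We have not seen either used to prove this theorem.

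\section{Background}\label{section:background}

We work over a commutative $\mathbb{Q}$-algebra $k$. Gradings are by $\mathbb{Z}_2$ unless stated otherwise, commutators are graded, and the Koszul sign rule is in force.

\subsection{$A_\infty$-categories}

Fix a set of objects. A \emph{quiver} $V$ is a family of graded $k$-modules $V(X,Y)$. Maps of quivers fix the objects, and $(V \otimes V')(X,Z) = \bigoplus_Y V(X,Y) \otimes_k V'(Y,Z)$; this is the tensor product written $\otimes_Q$ in \cite{Mur}. Let
\[
\TT V = \bigoplus_{m \ge 1} V[1]^{\otimes m}
\]
be the coalgebra of composable words, with deconcatenation $\Delta$, and let $\tau: \TT V \lto V[1]$ be the projection. The restriction of a map $f$ to words of length $m$ is written $f_m$.

We use two standard properties (see e.g.\ \cite[\S 2]{Kop}). The rule $\Phi \mapsto \tau\Phi$ is a bijection from coalgebra morphisms $\TT V \lto \TT V'$ to even maps $\TT V \lto V'[1]$. Given two such morphisms, $H \mapsto \tau H$ is a bijection from \emph{$(\Phi,\Phi')$-coderivations}, meaning maps with $\Delta H = (\Phi \otimes H + H \otimes \Phi')\Delta$, to all maps $\TT V \lto V'[1]$.

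An \emph{$A_\infty$-structure} on $V$ is an odd map $\rho: \TT V \lto V[1]$ whose coderivation $b$ satisfies $b^2 = 0$. An \emph{$A_\infty$-functor} is a coalgebra morphism commuting with the codifferentials. A \emph{homotopy} $\Phi \simeq \Phi'$ is an odd $(\Phi,\Phi')$-coderivation $H$ with $\Phi - \Phi' = bH + Hb$. The last two conditions equate coderivations, so they may be tested after applying $\tau$. Even elements $u_X \in V(X,X)$ are \emph{strict units} if
\[
\rho_2(u_X \otimes a) = -a, \qquad \rho_2(a \otimes u_Y) = (-1)^{|a|+1} a
\]
for $a \in V(X,Y)$, and if for $m \neq 2$ the map $\rho_m$ kills every word containing a unit.

\subsection{The convolution algebra}

Let $(A,d)$ be a DG-category and put $a \cdot a' = (-1)^{|a||a'|} a' \circ a$. In the conventions of \cite{Laz,Mur}, the $A_\infty$-structure of $A$ is
\[
r_1 = d, \qquad r_2(a \otimes a') = (-1)^{|a|+1}\, a \cdot a'.
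\]
For any quiver $V$, the maps $\TT V \lto A$ form an associative algebra, whose product $x * y$ is $(x \otimes y)\Delta$ followed by $\cdot$. Here $|x|$ denotes the degree as a map to $A$, so that $\tau$ and the components of functors are odd. Regarding $x,y$ as maps to $A[1]$ instead, the sign rule gives
\[
r_2(x \otimes y)\Delta = (-1)^{|x|+1}\, x * y.
\]
If $\TT V$ has a codifferential $b$, then $\partial x = dx + (-1)^{|x|} xb$ makes this algebra a DG-algebra. (It is the usual convolution algebra for the codifferential $-b$.) Applying $\tau$ to the definitions above, we find that an odd $\varphi = \tau\Phi$ defines an $A_\infty$-functor $V \lto A$ exactly when
\begin{equation}\label{eq:mc}
\partial\varphi + \varphi * \varphi = 0, \qquad \text{that is,} \qquad d\varphi + \varphi * \varphi = \varphi b.
\end{equation}
Likewise an even $\eta = \tau H$ defines a homotopy from $\varphi$ to $\varphi'$ exactly when
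\begin{equation}\label{eq:homotopy}
\varphi - \varphi' = \partial\eta + \varphi * \eta - \eta * \varphi'.
\end{equation}

\section{The idempotent finite model}\label{section:model}

A \emph{matrix factorisation} of $W \in R = k[x_1,\ldots,x_n]$ is a graded free $R$-module $X$ of finite rank with an odd operator $d_X$ such that $d_X^2 = W$. Let $\AA$ be a DG-category whose objects are matrix factorisations of $W$, with $\AA(X,Y) = \Hom_R(X,Y)$ and $d\alpha = d_Y\alpha - (-1)^{|\alpha|}\alpha d_X$.

\begin{setup}\label{setup}
We fix the following data.
\begin{itemize}
\item Elements $t_1,\ldots,t_n \in R$ generating an ideal $I$, with $R/I$ free of finite rank over $k$. The sequence is quasi-regular: the natural map from the polynomial ring $(R/I)[\mathbf{t}]$ to $\bigoplus_{l \ge 0} I^l/I^{l+1}$ is bijective.
\item A $k$-linear section $\sigma: R/I \lto R$ of the quotient map.
\item For each object $X$, a homogeneous $R$-basis and odd elements $\lambda_j^X \in \AA(X,X)$ with $d(\lambda_j^X) = t_j \cdot 1_X$.
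\end{itemize}
\end{setup}

These data are part of \cite[Setup 3.6]{Mur}. If $W$ is a potential in the sense of that paper, one may take $t_j = \partial_{x_j}W$ and $\lambda_j^X = \partial_{x_j}(d_X)$.

Let $\widehat{R}$ be the $I$-adic completion and $\Lambda$ the exterior $k$-algebra on odd generators $\theta_1,\ldots,\theta_n$. We write $\theta_j$ also for the wedge operator, and $\theta_j^*$ for contraction. Put
\[
\AA_\theta = \Lambda \otimes_k \AA \otimes_R \widehat{R}, \qquad \BB = R/I \otimes_R \AA.
\]
The first is a DG-category with differential $d$. We regard the second only as a quiver of complexes, with the induced differential $\bar{d}$. Each $\BB(X,Y)$ is free of finite rank over $k$.

\begin{lemma}[Lipman]\label{lemma:expansion}
The $k[[\mathbf{t}]]$-linear map $(R/I)[[\mathbf{t}]] \lto \widehat{R}$ sending $\sum z_\nu t^\nu$ to $\sum \sigma(z_\nu) t^\nu$ is bijective.
\end{lemma}
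\begin{proof}
Filter the source by order in $\mathbf{t}$ and the target by the kernels of $\widehat{R} \lto R/I^l$. Both filtrations are complete and separated, and the associated graded map is bijective by quasi-regularity.
\end{proof}

Using the lemma and the chosen bases, we identify
\[
\AA_\theta(X,Y) = \Lambda \otimes_k \BB(X,Y)[[\mathbf{t}]].
\]
Let $\sigma: \BB \lto \AA_\theta$ now denote the inclusion of constants, and let $\pi: \AA_\theta \lto \BB$ set all $\theta_j$ and $t_j$ to zero. Since $\pi$ is the canonical reduction map, it is $R$-linear and $\pi d = \bar{d}\pi$. Put $J = \ker\pi$.

\begin{definition}
The \emph{connection}, the \emph{Atiyah class} and the \emph{Euler operator} are
\[
\nabla = \sum_j \theta_j \partial_{t_j}, \qquad \At = [d,\nabla], \qquad N = \sum_j \big( t_j\partial_{t_j} + \theta_j\theta_j^* \big).
\]
The operator $N$ multiplies each monomial by its total degree in $\theta$ and $\mathbf{t}$. As $\mathbb{Q} \subseteq k$, it has an inverse $\zeta$ on $J$. Letting $\lambda_j$ act on $\Hom_R(X,Y)$ by $\alpha \mapsto \lambda_j^Y \circ \alpha$, we put
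\[
\sigma_\infty = \sum_{l \ge 0} (-\zeta\At)^l \sigma, \qquad
\phi_\infty = \sum_{l \ge 0} (-\zeta\At)^l \zeta\nabla, \qquad
\delta = \sum_j \lambda_j\theta_j^*,
\]
and
\begin{equation}\label{eq:iph}
i = e^\delta\sigma_\infty, \qquad p = \pi e^{-\delta}, \qquad h = e^\delta\phi_\infty e^{-\delta}.
\end{equation}
All the series are finite, because $\At$ raises the $\theta$-degree and $\delta$ lowers it.
\end{definition}

Let $T$ be a plane binary tree with $m \ge 2$ inputs and $e(T)$ internal edges. Placing $i$ on the inputs, $r_2$ on the vertices, $h$ on the internal edges and $p$ on the root gives a map $\rho_T: \BB[1]^{\otimes m} \lto \BB[1]$. Precisely, if $T$ has branches $T_1,T_2$ then
\[
\rho_T = p\langle T \rangle, \qquad \langle T \rangle = r_2(a_1 \otimes a_2),
\]
where $a_j = i$ if $T_j$ is a single input and $a_j = h\langle T_j \rangle$ otherwise.

\begin{theorem}[{\cite[Theorem 3.11]{Mur}}]\label{theorem:main}
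The operations
\[
\rho_1 = \bar{d}, \qquad \rho_m = \sum_{T \text{ with $m$ inputs}} (-1)^{e(T)}\rho_T \quad (m \ge 2)
\]
form an $A_\infty$-structure on $\BB$. There are $A_\infty$-functors $F: \AA_\theta \lto \BB$ and $G: \BB \lto \AA_\theta$ with $F_1 = p$ and $G_1 = i$, and an $A_\infty$-homotopy $G \circ F \simeq 1$. If $\sigma(1) = 1$ in $\widehat{R}$, the classes of the identities $1_X$ are strict units of $\BB$.
\end{theorem}
\begin{proof}
Combine Lemma \ref{lemma:hodge} with Proposition \ref{prop:gauge}, both proved in the next section.
\end{proof}

An \emph{idempotent finite model} of a DG-category $A$ is an $A_\infty$-category $B$ with finitely generated projective mapping spaces, together with $A_\infty$-functors $F': A \lto B$, $G': B \lto A$ and $E: B \lto B$ such that $G'F' \simeq 1$ and $F'G' \simeq E$. Let $\iota: \AA \otimes_R \widehat{R} \lto \AA_\theta$ be the inclusion, and let $\epsilon$ be the retraction that kills the $\theta_j$. Both are DG-functors.

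\begin{corollary}
With $E = F\iota\epsilon G$, the pair $(\BB,E)$ is an idempotent finite model of $\AA \otimes_R \widehat{R}$.
\end{corollary}
\begin{proof}
Take $F' = F\iota$ and $G' = \epsilon G$. If $H$ is the homotopy of the theorem, then $\epsilon H\iota$ is a homotopy $G'F' \simeq 1$.
\end{proof}

\section{Proofs}\label{section:proofs}

A \emph{contraction} of $(A,d)$ onto $(B,\bar{d})$ consists of even maps $i: B \lto A$ and $p: A \lto B$, and an odd operator $h$ on $A$, such that
\begin{equation}\label{eq:contraction}
pd = \bar{d}p, \qquad pi = 1, \qquad dh + hd = 1 - ip, \qquad h^2 = 0, \quad hi = 0, \quad ph = 0.
\end{equation}
These identities imply $hdh = h$.

\subsection{The Laplacian}

\begin{lemma}\label{lemma:hodge}
The maps \eqref{eq:iph} are a contraction of $\AA_\theta$ onto $\BB$. If $\sigma(1) = 1$ then $ip(1_X) = 1_X$ for all $X$.
\end{lemma}
\begin{proof}
Let $\kappa = \sum_j t_j\theta_j^*$ be the Koszul differential and put $D = d + \kappa$. From $[d,\lambda_j] = t_j$ we get $[d,\delta] = \kappa$, and $\kappa$ commutes with $\delta$. Hence $e^{-\delta}de^\delta = D$. It therefore suffices to show that $(\sigma_\infty,\pi,\phi_\infty)$ is a contraction for $D$. We have $\pi D = \bar{d}\pi$, so $D$ preserves $J$.

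The relations $[\theta_j^*,\theta_l] = [\partial_{t_j},t_l] = \delta_{jl}$ give $[\kappa,\nabla] = N$. So the Laplacian is
\[
L = [D,\nabla] = N + \At.
\]
It commutes with $D$ and $\nabla$, since both square to zero. The operators $\nabla$ and $L$ take values in $J$. On $J$ we have $L = N(1 + \zeta\At)$, with inverse
\[
\Gamma = \sum_{l \ge 0} (-\zeta\At)^l\zeta: J \lto J,
\]
and so $\Gamma$ also commutes with $D$ and $\nabla$. As $L\sigma = \At\sigma$, the definitions of $\phi_\infty$ and $\sigma_\infty$ read
\[
\phi_\infty = \Gamma\nabla, \qquad \sigma_\infty = (1 - \Gamma L)\sigma.
\]
Now $1 - \Gamma L$ vanishes on $J$, which is the image of $1 - \sigma\pi$. Therefore
\[
1 - [D,\phi_\infty] = 1 - \Gamma L = (1 - \Gamma L)\sigma\pi = \sigma_\infty\pi.
\]
From $\pi\Gamma = 0$ we get $\pi\phi_\infty = 0$ and $\pi\sigma_\infty = 1$. From $\nabla^2 = 0$ and $\nabla\sigma = 0$ we get $\nabla\phi_\infty = 0$ and $\nabla\sigma_\infty = 0$, whence $\phi_\infty^2 = 0$ and $\phi_\infty\sigma_\infty = 0$. This proves \eqref{eq:contraction}.

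If $\sigma(1) = 1$ then $1_X = \sigma\pi(1_X)$. This element is killed by $\nabla$, $d$ and $\delta$, hence also by $\At$, so $ip$ fixes it.
\end{proof}

\subsection{Gauge fixing}

Let $A$ be any DG-category, with codifferential $b$ on $\TT A$, and let $(i,p,h)$ be a contraction of $A$ onto a quiver of complexes $(B,\bar{d})$. For any quiver $V$ and any odd map $f: \TT V \lto B$, the equation
\begin{equation}\label{eq:kuranishi}
x = if - h(x * x)
\end{equation}
has exactly one odd solution $x: \TT V \lto A$, because the value of $x * x$ on a word involves $x$ only on shorter words. Let $g: \TT B \lto A$ be the solution for $f = \tau$, and put
\[
\rho = \bar{d}\tau + p(g * g).
\]
In components, $g_1 = i$ and $\rho_1 = \bar{d}$, while for $m \ge 2$
\[
g_m = -h\sum_{0<l<m} r_2(g_l \otimes g_{m-l}), \qquad \rho_m = p\sum_{0<l<m} r_2(g_l \otimes g_{m-l}).
\]
Unfolding this recursion gives one term for each plane binary tree, with a factor $-h$ on each internal edge. So $\rho$ is the sum over trees in Theorem \ref{theorem:main}.

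\begin{proposition}\label{prop:gauge}
The map $\rho$ is an $A_\infty$-structure on $B$, and $g$ defines an $A_\infty$-functor $G: B \lto A$. There is an $A_\infty$-functor $F: A \lto B$ with $F_1 = p$ and a homotopy $GF \simeq 1$. If $ip(1_X) = 1_X$ for all $X$, the elements $u_X = p(1_X)$ are strict units.
\end{proposition}
\begin{proof}
\emph{Step 1: fix the gauge.} Define maps $w,\eta,\psi: \TT A \lto A$, with $\eta$ even and $w,\psi$ odd, by
\begin{equation}\label{eq:gauge}
w = \tau + \psi * \eta - \eta * \tau, \qquad \eta = -hw, \qquad \psi = w + \partial\eta.
\end{equation}
Taken in this order, the equations are a recursion on word length, since $b$ does not increase length. It starts with $w_1 = 1$, $\eta_1 = -h$, $\psi_1 = ip$. By construction
\begin{equation}\label{eq:psi}
\psi - \tau = \partial\eta + \psi * \eta - \eta * \tau,
\qquad
h\psi = hw - hdhw - h^2wb = 0.
\end{equation}
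Adjoin a unit to the convolution algebra and put $\gamma = 1 - \eta$. This is invertible, since $\eta^{*l}$ kills words of length less than $l$. The first equation of \eqref{eq:psi} says $\partial\gamma = \gamma * \tau - \psi * \gamma$. Applying $\partial$ to it gives
\[
(\partial\psi + \psi * \psi) * \gamma = \gamma * (\partial\tau + \tau * \tau).
\]
The right side is zero, by \eqref{eq:mc} for the identity functor. Hence
\begin{equation}\label{eq:psimc}
d\psi + \psi * \psi = \psi b.
\end{equation}

\emph{Step 2: factor $\psi$.} Put $f = p\psi$, and let $F: \TT A \lto \TT B$ be the coalgebra morphism with $\tau F = f$. Using $h\psi = 0$ twice, and \eqref{eq:psimc}, we have
\[
\psi = (ip + dh + hd)\psi = if + h(\psi b - \psi * \psi) = if - h(\psi * \psi).
\]
So $\psi$ solves \eqref{eq:kuranishi}. So does $gF$, because $(g * g)F = gF * gF$. By uniqueness,
\[
\psi = gF.
\]
It follows that
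\[
\rho F = \bar{d}f + p(\psi * \psi) = p(d\psi + \psi * \psi) = fb.
\]
If $\beta$ is the coderivation of $\TT B$ with $\tau\beta = \rho$, this says that $\beta F = Fb$.

\emph{Step 3: cancel $F$.} Since $f_1 = p$ and $pi = 1$, the composite of $F$ with $\bigoplus_m i^{\otimes m}$ is the identity plus a map that shortens words. This composite is bijective, so $F$ is surjective. But
\[
\beta^2F = Fb^2 = 0, \qquad (dg + g * g - g\beta)F = d\psi + \psi * \psi - \psi b = 0.
\]
Hence $\beta^2 = 0$ and $g$ satisfies \eqref{eq:mc}. Thus $\rho$ is an $A_\infty$-structure, and $F$ and $G$ are $A_\infty$-functors. Finally $\tau GF = \psi$, so the first equation of \eqref{eq:psi} is the equation \eqref{eq:homotopy} for a homotopy $GF \simeq 1$.

\emph{Step 4: units.} Suppose $i(u_X) = 1_X$. Then $\rho_1(u_X) = pd(1_X) = 0$, and the unit laws for $\rho_2 = pr_2(i \otimes i)$ follow from those for $r_2$. Note that $hg = 0$ and $pg = \tau$, by \eqref{eq:contraction}.

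Let $v$ be a word of length $m \ge 2$ containing a unit, and assume inductively that $g$ kills all such words of length $2,\ldots,m-1$. A cut of $v$ can then contribute to $(g * g)(v)$ only if it splits off that unit alone. In that case it contributes $\pm g(v')$, with $v'$ of length $m-1$. As $hg = 0$ we get $g(v) = 0$, which completes the induction. As $pg = \tau$ we get $\rho(v) = 0$ for $m \ge 3$.
\end{proof}

This completes the proof of Theorem \ref{theorem:main}.

\appendix

\section{Normalising the section}\label{section:unit}

In the expansion of Lemma \ref{lemma:expansion}, the constant coefficient of $1 \in \widehat{R}$ is $1 \in R/I$. So $\nabla(1) = 0$ holds exactly when $\sigma(1) = 1$ in $\widehat{R}$.

Such a section always exists. If $R/I = 0$ then $\widehat{R} = 0$ and there is nothing to do. If $R/I$ has rank $\mu > 0$, replace $\sigma$ by
\[
z \mapsto \sigma(z) + \mu^{-1}\operatorname{tr}(z)\big(1 - \sigma(1)\big),
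\]
where $\operatorname{tr}(z)$ is the trace of multiplication by $z$.

To see that the condition is needed, take $k = \mathbb{Q}$, $W = x^2$ and $t = x$. Let $X = \bigwedge(k\xi) \otimes R$, with $d_X = x(\xi + \xi^*)$ and $\lambda = \xi$. Choose the section $\sigma(1) = s = 1 + x$. The endomorphisms $u = 1_X$ and $c = \xi^* - \xi$ are closed, so their classes in $\BB$ satisfy $i(u) = su$ and $i(c) = sc$.

As $p$ is $R$-linear and $s$ acts on $\BB$ as the identity, $\rho_2(u \otimes a) = -a$ for all $a$. Hence $u$ is the only possible strict unit. From $s^2 = \sigma(1)(1 + t)$ we get $\nabla(s^2u) = s\theta u$, and so $h(s^2u) = s(\theta + \xi)$. In $\rho_3(u \otimes u \otimes c)$, the tree that multiplies the last two inputs first contributes zero, because $ph = 0$. The other tree gives
\[
\rho_3(u \otimes u \otimes c) = p\,r_2\big((\theta + \xi) \otimes c\big) = p(\theta c - c\xi) = -(\xi c + c\xi) = -u \neq 0.
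\]
So for this section $\BB$ is not strictly unital.

\section{Removing the completion}\label{section:completion}

Inverting a commutator also gives a short proof of \cite[Lemma 3.5]{Mur}, which relates the model to $\AA$ itself. The extra hypothesis below is part of \cite[Setup 3.6]{Mur}.

\begin{lemma}
Suppose that the Koszul complex of $t_1,\ldots,t_n$ over $R$ is exact in nonzero degrees. Then $\AA(X,Y) \lto \AA(X,Y) \otimes_R \widehat{R}$ is a $k$-linear homotopy equivalence.
\end{lemma}
\begin{proof}
Consider the natural map $\varepsilon: \Lambda \otimes_k \AA(X,Y) \lto \AA_\theta(X,Y)$. First give both sides the differential $\kappa$ and the $\mathbb{Z}$-grading by $\theta$-degree. Then $\pi$ is a homotopy equivalence onto $(\BB(X,Y),0)$, since $[\kappa,\zeta\nabla] = \zeta N = 1 - \sigma\pi$. So is $\pi\varepsilon$, being a quasi-isomorphism of bounded complexes of free $k$-modules. Hence the cone of $\varepsilon$ has an odd contracting homotopy $q$ that raises the $\mathbb{Z}$-degree by one.

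Now use the differential $D = \kappa + d$ on both sides. On the cone we get $[D,q] = 1 + [d,q]$, and $[d,q]$ is nilpotent because it raises the $\mathbb{Z}$-degree. A complex with a null-homotopic automorphism is contractible, so $\varepsilon$ is a homotopy equivalence for $D$. Conjugating by $e^\delta$, which commutes with $\varepsilon$, shows that it is one for $d$. The map in the statement is the direct summand of $\varepsilon$ in $\theta$-degree zero.
\end{proof}

\end{document}
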